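\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{Claim}[lemma]{Claim}
\newtheorem*{SET}{Strong Embedding Theorem}
\theoremstyle{definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newenvironment{verification}{\begin{proof}[Verification]}{\end{proof}}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title{Connected Centralizers and the Uniqueness Case\\ in Odd Type Groups of Finite Morley Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One branch of the study of a minimal counterexample to the Cherlin--Zilber
conjecture concerns groups of odd type with a proper 2-generated core.
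Borovik, Burdges and Nesin proved that such a group, if its 2-ranks are large
enough, is minimal connected simple and has a strongly embedded subgroup and
connected Sylow 2-subgroups. We give a short proof of all the conclusions of
their theorem. A calculation in dihedral groups shows at the outset that an
involution lying in a 2-torus has a connected centralizer. As a result we need
no Carter subgroups, no tables of involutions in algebraic groups, and no
torality theorem.
\end{abstract}

\section{Introduction}

The Cherlin--Zilber conjecture predicts that every infinite simple group of
finite Morley rank is algebraic over an algebraically closed field. Work on a
minimal counterexample is organized by the shape of its Sylow 2-subgroups. Our
concern is \emph{odd type}, where these are finite extensions of a nontrivial
divisible abelian group. One alternative in Borovik's trichotomy for such
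groups \cite{Bo95} is the presence of a proper 2-generated core. Borovik,
Burdges and Nesin \cite{BBN} determined what this alternative entails, and the
purpose of this paper is to simplify the proof of their result. The terms are
defined in \S\S\ref{sec:BG}--\ref{sec:U}.

\begin{SET}
Consider a simple $K^*$-group $G$ of finite Morley rank and odd type, with
$n_2(G)\geq 3$ and $\pr_2(G)\geq 2$, and a Sylow $2$-subgroup $S$ of $G$.
Put $M=\Gamma_{S,2}(G)$ and $B=M^\circ$. If $M\neq G$, then:
\begin{enumerate}
\item every proper definable connected subgroup of $G$ is solvable;
\item $M$ is strongly embedded in $G$;
\item $B$ is a Borel subgroup of $G$;
\item $S$ is connected;
\item $N_G(B)=M$;
\item $B\cap B^g$ has no involution when $g\notin M$;
\item the union of the conjugates of $B$ is generic in $G$.
\end{enumerate}
\end{SET}

Burdges, Cherlin and Jaligot \cite{BCJ} went on to rule out this configuration.
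Their argument starts from conclusions 1 and 2, and we do not use it.

The proof in \cite{BBN} obtains conclusion 1 from tables of centralizers of
involutions and a study of the 2-generated core of $\PSL_2$. It then obtains
conclusion 4 from genericity arguments in cosets and the theory of Carter
subgroups. Later treatments rest on the torality theorem of Burdges and Cherlin
\cite{BC09}, which places every 2-element of a connected group of odd type in a
2-torus. This theorem gives a quick proof of conclusion 2 in Pr\"ufer 2-rank at
least three \cite{BBN11}. Together with the list of simple algebraic groups
having one class of involutions, it also underlies the more general results of
\cite{BC08} on $L^*$-groups, which we do not reprove.

Our proof takes the conclusions in a different order. Call an involution
\emph{toral} if it lies in a 2-torus. We first show that toral involutions have
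connected centralizers, without knowing that $M$ is strongly embedded. Since $S$
centralizes a toral involution, this gives $S\leq B$. The same calculation
shows that a solvable-by-finite group is transitive on each $B$-class of toral
involutions, and this forces $B$ to be solvable. So $S$ is connected, every
involution is toral, and the other conclusions follow in a few lines each. The
outside results we use are the five facts in \S\ref{sec:BG}, all of which are
also background in \cite{BBN}, and textbook properties of rank and of algebraic
groups.

Several ingredients have earlier sources. For strongly embedded subgroups,
parts 1, 3 and 4 of Proposition~\ref{cosets} are classical; see \cite{Be71},
\cite[\S10.5]{BN} and \cite{Al96}. The use of square roots in dihedral groups to
control a centralizer comes from black box group theory \cite{Br00}. It was
turned into a test for connectedness by Borovik, Burdges and Cherlin \cite{BBC},
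and applied by Deloro and Jaligot \cite{DJ} to strongly embedded subgroups with
a central involution. The idea of proving solvability by placing a transitive
subgroup in an algebraic Borel subgroup, with $\SL_2$ treated separately, is
Altseimer's \cite{Alt98}, and is followed in \cite{BC08}. Claim~\ref{start} is
the first step of \cite{BBN}, reproved here. What we add is
Lemma~\ref{dihedral}, which makes these tools available before strong embedding
is known, an irreducibility argument that replaces Altseimer's case-by-case
comparison of dimensions, and the resulting short route to conclusion 4.

\section{Background}\label{sec:BG}

Our general reference is \cite{BN}. A definable subset of a group is
\emph{generic} if it has the rank of the group. In a connected group, any two
generic subsets meet, and proper definable subgroups are not generic. A
\emph{Borel subgroup} is a maximal definable connected solvable subgroup.

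We write $x^g=g^{-1}xg$, and $I(X)$ for the set of involutions in $X$. The
smallest definable subgroup containing an element or subset $X$ is $d(X)$; it is
abelian if the elements of $X$ commute. The largest definable connected normal
subgroup of $H$ without involutions is $O(H)$. A definable abelian group without
involutions is uniquely 2-divisible, since squaring is injective and its image
therefore has full rank and degree.

\subsection{Sylow subgroups}

A \emph{$2$-torus} is a divisible abelian 2-group. A group of finite Morley rank
has \emph{odd type} if it has a Sylow 2-subgroup $S$ whose connected component
$S^\circ$ is a nontrivial 2-torus. Then $S^\circ$ has finite index in $S$ and is
a product of finitely many copies of $\mathbb Z(2^\infty)$. Their number is the
\emph{Pr\"ufer $2$-rank} $\pr_2$. The \emph{normal $2$-rank} $n_2$ is the
largest rank of a normal elementary abelian subgroup of $S$.

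\begin{fact}[Theorem 10.11 of \cite{BN}]\label{conj}
In a group of finite Morley rank, any two Sylow $2$-subgroups are conjugate.
\end{fact}

Thus, if $H$ is a definable subgroup of a group of odd type, the maximal 2-tori
of $H$ are the connected components of its Sylow 2-subgroups, and they are
conjugate in $H$. Being divisible, they lie in $H^\circ$.

\begin{fact}[\cite{PW}]\label{lift}
If $H$ has finite Morley rank and $N$ is a definable normal subgroup, then the
Sylow $2$-subgroups of $H/N$ are exactly the images of those of $H$.
\end{fact}

\begin{fact}[Theorem 9.29 of \cite{BN}]\label{solv}
A connected solvable group of finite Morley rank has connected Sylow
$2$-subgroups.
\end{fact}

\subsection{$K$-groups}

A group of finite Morley rank is a \emph{$K$-group} if its infinite definable
simple sections are algebraic over algebraically closed fields. In a
\emph{$K^*$-group}, this is required of the proper definable sections. A simple
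algebraic group has infinite Sylow 2-subgroups, so Fact~\ref{lift} gives:
\begin{equation}\tag{$*$}\label{deg}
\text{a connected $K$-group with finite Sylow 2-subgroups is solvable.}
\end{equation}
In particular $O(H)$ is solvable for any $K$-group $H$.

\begin{fact}[Theorem 5.9 of \cite{Bo95}, with \cite{AC}]\label{structure}
If $H$ is a connected $K$-group of odd type, then $H/O(H)$ is a central product
of an abelian group and finitely many quasi-simple algebraic groups over
algebraically closed fields of characteristic other than $2$.
\end{fact}

The quasi-simple factors are the \emph{components} of $H/O(H)$. They are its
normal quasi-simple subgroups, so automorphisms permute them. The group $H$ is
solvable exactly when there are none, and then $H/O(H)$ is abelian.

\begin{fact}[Theorem 5.14 of \cite{Bo95}]\label{generation}
If a four-group $V$ acts definably on a connected $K$-group $H$ of odd type,
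then $H$ is generated by the subgroups $C_H^\circ(v)$ with $v\in I(V)$.
\end{fact}

We apply Fact~\ref{generation} to proper definable connected subgroups $H$ of a
$K^*$-group of odd type, whose Sylow 2-subgroups may be finite. This case is
covered by passing to $H\times d(T)$, where $T$ is a nontrivial 2-torus and $V$
acts trivially on the second factor.

\section{Uniqueness subgroups}\label{sec:U}

A proper definable subgroup $M$ of $G$ is \emph{strongly embedded} if it has an
involution but $M\cap M^g$ has none for $g\notin M$. For a Sylow 2-subgroup $S$
of $G$, the \emph{$2$-generated core} $\Gamma_{S,2}(G)$ is the smallest
definable subgroup containing $N_G(U)$ for every elementary abelian $U\leq S$ of
order at least 4. In this section we work with a weaker notion of uniqueness,
and make no $K^*$ assumption.

\begin{hypothesis}\label{hyp}
$G$ is a connected group of finite Morley rank and odd type, $T$ is a maximal
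2-torus of $G$, and $M$ is a proper definable subgroup such that $N_G(T)\leq M$
and $C_G^\circ(i)\leq M$ for all $i\in I(M)$.
\end{hypothesis}

The hypothesis passes to conjugates of the pair $(T,M)$. Let $J$ be the set of
toral involutions of $G$. It is the union of the conjugacy classes of the
finitely many involutions of $T$, and so is definable.

\begin{lemma}\label{unique}
If an involution $i\in M\cap M^g$ centralizes a nontrivial $2$-torus, then
$g\in M$.
\end{lemma}

\begin{proof}
The given 2-torus lies in $C_G^\circ(i)\leq M\cap M^g$. Take an involution $r$
in it, and a maximal 2-torus $R$ of $G$ containing $r$. Then
$R\leq C_G^\circ(r)\leq M\cap M^g$. Both $R$ and $R^{g^{-1}}$ are maximal 2-tori
of $M$, so $R=T^m=T^{ng}$ for some $m,n\in M$. Hence
$ngm^{-1}\in N_G(T)\leq M$.
\end{proof}

So each $t\in J$ lies in exactly one conjugate of $M$, and that conjugate
contains $C_G(t)$. For $t\in J\cap M$ we have $t^g\in M$ only if $g\in M$; in
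particular $J\setminus M$ is not empty.

\begin{lemma}\label{dihedral}
Let $s\in J\cap M$ and $t\in J\setminus M$, and put $A=d(st)$. Then
$sA\subseteq J$, and $A$ has no involution.
\end{lemma}

\begin{proof}
Both $s$ and $t$ invert the abelian group $A$, so
\begin{equation}\label{square}
s^a=sa^2\quad\text{and}\quad t^a=ta^2\qquad(a\in A).
\end{equation}
Let $A^2$ be the group of squares in $A$. Then $A^2\cup stA^2$ is a definable
subgroup containing $st$, so it equals $A$. Hence
$sA=sA^2\cup tA^2=s^A\cup t^A\subseteq J$.

Suppose that $k\in I(A)$. Then $k$ commutes with $s$ and $t$, so it lies in two
distinct conjugates of $M$. By Lemma~\ref{unique}, $k$ centralizes no nontrivial
2-torus. Let $P$ be a Sylow 2-subgroup of $C_G(s)$ containing $k$. As $s$ is
toral and central in $C_G(s)$, it lies in every maximal 2-torus of $C_G(s)$,
hence in $P^\circ$. The group $\{xx^k : x\in P^\circ\}$ is a 2-torus centralized
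by $k$, so it is trivial; that is, $k$ inverts $P^\circ$. Choose $x\in P^\circ$
with $x^2=s$. Then
\[ k^x=kx^2=sk\in sA\subseteq J. \]
So $k$ is toral, and does centralize a nontrivial 2-torus, a contradiction.
\end{proof}

\begin{proposition}\label{cosets}
Let $t\in J\cap M$, $w\in J\setminus M$ and $C=C_G(t)$. Then:
\begin{enumerate}
\item each coset $Cg$ with $g\notin M$ contains exactly one element of $J$;
\item $C$ is connected;
\item $J\cap M=t^M$;
\item $M=C\,(M\cap M^w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. We have $t^g\in J\setminus M$. By Lemma~\ref{dihedral} there is
$a\in d(tt^g)$ with $a^2=tt^g$, and $ta\in J$. By \eqref{square},
$t^{ta}=t^a=ta^2=t^g$, so $ta\in Cg$.

Now let $v$ be any element of $J\cap Cg$. As $C\leq M$, we have $v\notin M$, so
$d(tv)$ has no involution. Since $(tv)^2=tt^v=tt^g$, the group $d(tv)$ contains
$d(tt^g)$, and hence $a$. Square roots in $d(tv)$ are unique, so $tv=a$ and
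$v=ta$.

2. By part 1, multiplication is a bijection from $C\times(J\setminus M)$ to
$G\setminus M$. The generic set $G\setminus M$ is therefore a disjoint union of
$[C:C^\circ]$ translates of the definable set $C^\circ(J\setminus M)$. These all
have the same rank, so they are all generic. As $G$ is connected, there is only
one.

3. Take $a\in d(tw)$ with $a^2=tw$. Then $t^a=w$ by \eqref{square}. The same
applies to every element of $J\cap M$, so $J\cap M=t^G\cap M=t^M$.

4. Let $m\in M$. By part 1 there is $c\in C$ with $v=cmw\in J$. The element
$cm=vw$ lies in $M$ and is inverted by $w$, so it lies in $M\cap M^w$.
\end{proof}

\section{Component analysis}

We now turn parts 3 and 4 of Proposition~\ref{cosets} into a criterion for
solvability. The first lemma concerns algebraic groups only. The standard
properties of Borel subgroups and roots that it uses are in \cite{Hu}.

\begin{lemma}\label{algebraic}
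Let $L$ be a quasi-simple algebraic group over an algebraically closed field $F$
of characteristic other than $2$.
\begin{enumerate}
\item No solvable-by-finite subgroup of $L/Z(L)$ is transitive on a nontrivial
conjugacy class of $L/Z(L)$.
\item If the toral involutions of $L$ are all central, then $L\cong\SL_2(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that such a subgroup $R$ is transitive on a class $X$. We may replace
$R$ by its Zariski closure. The identity component of $R$ is then solvable, so
it lies in an algebraic Borel subgroup $P$. Every conjugacy class meets $P$;
take $x\in X\cap P$. Then $X=x^R$ is covered by the conjugates $P^r$ with
$r\in R$, of which there are finitely many. Since $X$ is irreducible, it lies in
one of them. So $X$ generates a solvable normal subgroup of the simple group
$L/Z(L)$, and $X=\{1\}$.

2. If $L$ has Lie rank at least two, take adjacent simple roots $\alpha,\beta$
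with $\beta$ at least as long as $\alpha$. Then
$\langle\alpha,\beta^\vee\rangle=-1$, so $\alpha(\beta^\vee(-1))=-1$, and
$\beta^\vee(-1)$ is a noncentral toral involution. Hence $L$ has Lie rank one.
The group $\PSL_2(F)$ has toral involutions and trivial center, which leaves
$\SL_2(F)$.
\end{proof}

\begin{lemma}\label{criterion}
Let $M$ be a $K$-group of odd type with $\pr_2(M)\geq2$, and let $B=M^\circ$.
Suppose that the toral involutions of $M$ are conjugate in $M$, and that for
each of them, say $t$, some solvable-by-finite subgroup of $B$ is transitive on
$t^B$. Then $B$ is solvable.
\end{lemma}

\begin{proof}
Use bars for images modulo $O(B)$. By Fact~\ref{lift}, the Sylow 2-subgroups of
$\ov B$ are isomorphic images of those of $B$. So $\pr_2(\ov B)\geq2$, and the
toral involutions of $\ov B$ are the images of those of $B$. In particular they
are conjugate under $M$.

By Fact~\ref{structure}, $\ov B/Z(\ov B)$ is the direct product of the groups
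$L/Z(L)$, where $L$ runs over the components of $\ov B$. By
Lemma~\ref{algebraic}(1), a toral involution of $B$ has trivial image in each
factor. Thus \emph{every toral involution of $\ov B$ is central}.

Suppose that $\ov B$ has a component $L$. By Lemma~\ref{algebraic}(2),
$L\cong\SL_2(F)$. So $L$ has a unique involution $z$, and $z=u^2$ for a
noncentral element $u$ of a 2-torus of $L$. Take a four-group
$\{1,z_1,z_2,z_3\}$ in a 2-torus of $\ov B$. Write $z_j=z^{m_j}$ with
$m_j\in M$, and put $L_j=L^{m_j}$ and $u_j=u^{m_j}$. The components
$L_1,L_2,L_3$ are distinct, since each has only one involution, and so they
centralize one another. Therefore $u_1u_2u_3$ lies in a 2-torus, has square
$z_1z_2z_3=1$, and acts nontrivially on $L_1$. It is a noncentral toral
involution, a contradiction. So $\ov B$ has no components, and $B$ is solvable.
\end{proof}

\section{Proof of the Strong Embedding Theorem}

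Let $G$, $S$, $M$ and $B$ be as in the theorem, and put $T=S^\circ$. Being
infinite and simple, $G$ is connected and has trivial center.

\begin{Claim}\label{start}
Hypothesis~\ref{hyp} holds, and $S\leq M$.
\end{Claim}

\begin{verification}
The group $\gen{I(T)}$ is elementary abelian of order at least 4, so
$S\leq N_G(T)\leq N_G(\gen{I(T)})\leq M$.

Let $i\in I(M)$. After conjugating in $M$, we may assume that $i\in S$. Let $E$
be a normal elementary abelian subgroup of $S$ of order at least 8. The
endomorphism $e\mapsto ee^i$ of $E$ has kernel $C_E(i)$ and image inside
$C_E(i)$, so $|C_E(i)|^2\geq8$. Hence $C_E(i)$ contains a four-group $V$, and we
can arrange that $i\notin V$, because $C_E(i)=E$ if $i\in E$. By
Fact~\ref{generation}, $C_G^\circ(i)$ is generated by elements centralizing one
of the four-groups $\gen{i,v}\leq S$, with $v\in I(V)$. All such elements lie in
$M$.
\end{verification}

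The results of \S\ref{sec:U} are now available. In particular,
Proposition~\ref{cosets}(2) gives
\begin{equation}\label{inB}
C_G(t)\leq B\qquad\text{for all } t\in J\cap M.
\end{equation}

\begin{Claim}\label{Bsolv}
$B$ is solvable.
\end{Claim}

\begin{verification}
Take $w\in J\setminus M$ and put $D=B\cap M^w$. By Lemma~\ref{unique}, $D$
contains no nontrivial 2-torus, so $D^\circ$ is solvable by \eqref{deg}. For
$t\in J\cap M$, Proposition~\ref{cosets}(4) and \eqref{inB} give $B=C_G(t)D$,
so $D$ is transitive on $t^B$. By Proposition~\ref{cosets}(3), the toral
involutions of $M$ are conjugate in $M$. Now apply Lemma~\ref{criterion}.
\end{verification}

\begin{Claim}\label{Sconn}
$S=T$.
\end{Claim}

\begin{verification}
The group $S$ acts on the nontrivial finite 2-group $\gen{I(T)}$ through a
finite 2-group, so it centralizes some $t\in I(T)$. By \eqref{inB}, $S\leq B$.
Hence $S$ is connected, by Claim~\ref{Bsolv} and Fact~\ref{solv}.
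\end{verification}

This is conclusion 4. Every involution of $G$ is now toral, so
Lemma~\ref{unique} says that $M$ is strongly embedded. Conclusion 6 follows at
once. So does conclusion 5: if $B^g=B$, then $T\leq M\cap M^g$, and $g\in M$.
It remains to check conclusions 1, 3 and 7.

\begin{Claim}
Every proper definable connected subgroup $H$ of $G$ is solvable, and $B$ is a
Borel subgroup.
\end{Claim}

\begin{verification}
By \eqref{deg} we may assume that $H$ has odd type. By Claim~\ref{Sconn} and
Fact~\ref{lift}, the 2-subgroups of $H/O(H)$ are abelian. A component would
contain a root subgroup of type $\SL_2$ or $\PSL_2$, and with it a quaternion or
dihedral group of order 8. So there are no components, and $H$ is solvable.

If $H$ contains $B$, apply Fact~\ref{generation} to $H$ and a four-group in $T$.
This gives $H\leq M$, so $H=B$. Since $B$ is solvable and $G$ is not, $B$ is a
Borel subgroup.
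\end{verification}

\begin{Claim}
The union of the conjugates of $B$ is generic in $G$.
\end{Claim}

\begin{verification}
Consider the definable $M$-invariant set $X=\bigcup_{g\notin M}(B\cap B^g)$. For
$x\in X$, the group $d(x)$ has no involution, by conclusion 6. Suppose that $X$
is generic in $B$, and take $t\in I(T)$. Then $X$ meets $Xt$, so $t=x^{-1}y$
with $x,y\in X$. Since $B/O(B)$ is abelian, multiplication induces a definable
homomorphism $d(x)\times d(y)\to B/O(B)$. Its domain has no involution, while
its image contains the involution $tO(B)$. This contradicts Fact~\ref{lift}.

So $Y=B\setminus X$ has rank $\rk B=\rk M$. The conjugates $Y^g$, indexed by the
cosets $Mg$, are pairwise disjoint by the definition of $X$. Their union
therefore has rank $\rk M+\rk(G/M)=\rk G$.
\end{verification}

All seven conclusions are now established. \qed

\end{document}
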